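\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hK}{hyper-K\"ahler\ }
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\SF}{{\rm SF}}
\newcommand{\FS}{{\rm FS}}
\newcommand{\ve}{\varepsilon}
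\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Geometric quantization on hyper-K\"ahler manifolds]{Spectral convergence in geometric quantization on hyper-K\"ahler manifolds with arbitrary singular fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Lagrangian fibration $X\to\bbP^n$ on a compact \hK manifold, and any family of \hK structures with fixed holomorphic symplectic form for which the fiber volume tends to zero. We prove that the $\delb$-Laplacians on the prequantum line bundle converge compactly to the sum of the Gaussian Laplacians on the tangent cones of the base at the Bohr-Sommerfeld points. There is no assumption on the dimension or on the singular fibers. Consequently the number of Bohr-Sommerfeld fibers, each counted once, equals the dimension of the space of holomorphic sections.
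\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact symplectic manifold and $(L,h,\nabla)$ a prequantum line bundle, that is, a hermitian line bundle with a unitary connection of curvature $-\ii\omega$. Fix a positive integer $k$. A compatible complex structure $J$ gives the K\"ahler quantization $H^0(X_J,L^k)$. A Lagrangian fibration $\mu\colon X\to B$ gives the real quantization $\C^{BS_k}$, where
\[
BS_k:=\{b\in B;\ (L^k,\nabla)\mbox{ has trivial holonomy on }\mu^{-1}(b)\}
\]
is the set of Bohr-Sommerfeld points. One expects the two spaces to have the same dimension, and the first to converge to the second when $J$ degenerates to $\mu$.

For fibrations without singular fibers, the equality between $\#BS_k$ and the Riemann-Roch number is due to Andersen \cite{And}; see also \cite{FFY,HKY}. The convergence was proved for abelian varieties in \cite{BMN} and for toric varieties in \cite{BFMN}. Hattori and Yamashita \cite{HY1,HY2} obtained it from the convergence of the whole spectrum of the $\delb$-Laplacian, for nonsingular and for toric fibrations. On $K3$ surfaces the equality of the dimensions goes back to Tyurin \cite{Tyu}. The work closest to ours is that of Hattori \cite[Theorem 1.1]{Hat}, who proved the spectral convergence for elliptic $K3$ surfaces with $24$ singular fibers of type $I_1$. His proof uses the description of the metrics by Gross and Wilson \cite{GW}, in which an Ooguri-Vafa metric is glued in at each singular fiber. Chen, Viaclovsky and Zhang \cite{CVZ} constructed collapsing families by gluing for all Kodaira types. We know of no such description in higher dimensions, and of no extension of Hattori's theorem to other fibers.

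Here we remove the restrictions on the singular fibers and on the dimension. Let $X$ be a compact simply-connected manifold of dimension $4n$ with a \hK structure $(\omega_1,\omega_2,\omega_3)$ of holonomy $Sp(n)$. Let $(L,h,\nabla)$ be a prequantum line bundle on $(X,\omega_1)$, and let
\[
\mu\colon X_{J_3}\to B=\bbP^n
\]
be a holomorphic Lagrangian fibration. Take any family of \hK structures $(\omega_1,\omega_2,\omega_{3,s})$ for which the volume of the fibers tends to zero. We parametrize it so that this volume is $v_0s^n$, where $v_0$ is the degree of the primitive polarization of the fibers, and we put $\nu_s:=\omega_1^{2n}/((2n)!\,v_0s^n)$.

The base carries a special K\"ahler metric, singular along the discriminant, whose distance we denote by $d_B$. For a $2n$-dimensional metric cone $\cC$ with radial function $\br$, let
\[
H^k_{\cC}:=L^2(\cC,e^{-k\br^2}\cH^{2n})\otimes\C,
\]
and let $\Delta^k_{\cC}$ be the nonnegative operator associated with the quadratic form $\int|dv|^2e^{-k\br^2}d\cH^{2n}$.

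\begin{thm}\label{thm_main}
In the above setting the following hold for every $k\ge1$.
\begin{itemize}
\item[(i)] The set $BS_k$ is finite, and $(B,d_B)$ has a unique tangent cone $\cC_b$ at every $b\in B$.
\item[(ii)] As $s\to0$,
\[
\left(L^2(X,\nu_s,L^k),\ \Delta_{k,\delb_{J_{1,s}}}\right)\to
\bigoplus_{b\in BS_k}\left(H^k_{\cC_b},\ \frac{\Delta^k_{\cC_b}}{2}\right)
\]
compactly, in the sense of Definition \ref{dfn_conv}.
\item[(iii)] The orthogonal projections $P_{k,s}$ onto $H^0(X_{J_{1,s}},L^k)$ converge compactly to the orthogonal projection $P_{k,0}$ onto the space $\bigoplus_{b\in BS_k}\C$ of constant functions.
\end{itemize}
\end{thm}

\begin{cor}\label{cor_count}
For every $(X,\omega_1,\omega_2,\omega_3)$, $\mu$ and $L$ as above,
\[
\dim H^0(X_{J_1},L^k)=\#BS_k .
\]
\end{cor}

Thus every Bohr-Sommerfeld fiber counts exactly once, even if it is reducible or nonreduced. For example, if $X$ is of $K3^{[n]}$ type with Beauville-Bogomolov form $q_X$, the Riemann-Roch formula of \cite{EGL} gives $\#BS_k=\binom{k^2q_X(L)/2+n+1}{n}$.

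For $n=1$ the limit is explicit.

\begin{cor}\label{cor_K3}
Let $X$ be any elliptic $K3$ surface. Define $\beta_b$ by the Kodaira type of $\mu^{-1}(b)$ as follows, where $m\ge0$.
\[
\begin{array}{c|cccccccc}
\mbox{type}&I_m&II&III&IV&I_m^*&IV^*&III^*&II^*\\ \hline
\beta_b&1&5/6&3/4&2/3&1/2&1/3&1/4&1/6
\end{array}
\]
Then the eigenvalues of $\Delta_{k,\delb_{J_{1,s}}}$ converge, with multiplicity, to
\[
k\left(2j+|l|/\beta_b\right)\qquad(b\in BS_k,\ j\in\Z_{\ge0},\ l\in\Z).
\]
Every $b$ with $\beta_b<1$ belongs to $BS_k$.
\end{cor}

If all singular fibers are of type $I_1$, we recover the limit found in \cite{Hat}. As soon as one fiber is not of type $I_m$, the limit is no longer a sum of Gaussian planes.

The proof uses no local models for the metrics. We compare the \hK metric with a semi-flat metric on the whole complement of the singular fibers, by a maximum principle that is uniform in the K\"ahler class. We then show that, near every point of $B$, the size of the action variables is asymptotic to the distance from that point. The uniqueness of the tangent cones comes from o-minimality.

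A smooth base of a Lagrangian fibration on $X$ is always $\bbP^n$ by \cite{Hwa,GL}. The same has been announced for normal bases \cite{OAI}, which we do not use. For $n\ge2$ we do use one recent result, the absence of multiple fibers in codimension one. It was proved independently in the preprints \cite{KOS} and \cite{KV}, and it enters only through Lemma \ref{lem_char}.

Sections \ref{sec_setting} and \ref{sec_spec} contain the setting and the results that we quote. In Section \ref{sec_outline} we divide the proof into four theorems, which are proved in Sections \ref{sec_approx}--\ref{sec_cpt}. Section \ref{sec_hilb} treats the projections and the corollaries.

\vspace{0.2cm}
\paragraph{\bf Notations}
\begin{itemize}
\item $C,c$ are positive constants independent of $s$ and of the class $[\omega_{3,s}]$. A constant that may depend on them is written $C_s$.
\item $\square_g:={\rm div}\,{\rm grad}$ is the nonpositive Laplacian of $g$. Except in $\Delta_{k,\delb_{J_{1,s}}}$ and $H^0(X_{J_{1,s}},L^k)$, complex notions on $X$ refer to $J_3$. We put $dd^c:=2\ii\del\delb$, so that $\square_gu=\tr_\omega dd^cu$ for a K\"ahler metric.
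\item $\cB(b,r)$ is the $d_B$-ball, and $\fint$ is the average. Functions on $B$ are identified with their pullbacks to $X$.
\end{itemize}

\section{Geometric quantization on \hK manifolds}\label{sec_setting}

\subsection{Holomorphic sections and eigensections}
Let $g_s$ be the metric of $(\omega_1,\omega_2,\omega_{3,s})$. The complex structure $J_3$, the holomorphic symplectic form $\Theta:=\omega_1+\ii\omega_2$ and the Riemannian measure $\nu:=\omega_1^{2n}/(2n)!$ do not depend on $s$. Since $g_s$ is Ricci-flat, the Bochner-Kodaira formulas on sections and on $(0,1)$-forms give
\begin{equation}\label{eq_BK}
2\Delta_{k,\delb_{J_{1,s}}}=\nabla^*\nabla-2nk,\qquad
{\rm Spec}\,\Delta_{k,\delb_{J_{1,s}}}\subset\{0\}\cup[k,\infty).
\end{equation}

\subsection{Lagrangian fibrations}
Write $X_y:=\mu^{-1}(y)$.

\begin{fact}[\cite{Mat}; see \cite{HM}]\label{fact_mat}
Every irreducible component of every fiber of $\mu$ is an $n$-dimensional Lagrangian subvariety for $\Theta$. A smooth fiber $X_y$ is an abelian variety, and $H^2(X,\R)\to H^2(X_y,\R)$ has rank one.
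\end{fact}

\begin{fact}[{\cite[Theorem 1.1]{KOS}, \cite{KV}}]\label{fact_mult}
For every prime divisor $D'\subset\bbP^n$, the multiplicities of the components of $\mu^*D'$ have greatest common divisor $1$.
\end{fact}

For $n=1$ this is the classical absence of multiple fibers on $K3$ surfaces.

Fix a hypersurface $D=\{\sigma=0\}\subset B$ containing the critical values of $\mu$. For $W\subset B$ put $W^\circ:=W\setminus D$, and let $X^\circ:=\mu^{-1}(B^\circ)$. Put
\[
\ell:=-\log\|\sigma\|_{\FS}^2,
\]
where $\sigma$ is scaled so that $\ell\ge1$. For $y\in B^\circ$ let $\vartheta$ be the primitive integral K\"ahler class of $X_y$ in the image of $H^2(X,\R)$. Let $\omega_y$ be its flat representative, $g_y$ the corresponding metric, and $\nu_y$ the Haar probability measure. Our normalization means that
\[
[\omega_{3,s}|_{X_y}]=s\vartheta,\qquad v_0=\int_{X_y}\vartheta^n/n!.
\]

For $\xi\in T_y^*B$, the equation $\iota_{V_\xi}\omega_1=-\mu^*\xi$ defines a translation-invariant vector field $V_\xi$ on $X_y$. The {\it special K\"ahler metric} $g_B$ on $B^\circ$ is given by $|\xi|_{g_B}:=|V_\xi|_{g_y}$; see \cite{Fre}. Denote its K\"ahler form, measure and Laplacian by $\omega_B$, $\nu_B$ and $\square_B$. Action-angle coordinates show that $d\nu=v_0\,d\nu_y\,d\nu_B(y)$. In particular $\mu_*\nu_s=s^{-n}\nu_B$ is the measure of $s^{-1}g_B$.

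\begin{lem}\label{lem_fiber}
Put $\omega=\omega_{3,s}$. On $B^\circ$ we have
\begin{gather}
\int_{X_y}|\mu^*\xi|_{g_s}^2d\nu_y=s|\xi|_{g_B}^2,\label{eq_avg}\\
\mu_*(\omega^{n+1})=(n+1)\,\mu_*(\omega^n)\,s^{-1}\omega_B,\qquad
\mu_*(\omega_1\wedge\omega^n)=0,\label{eq_push}\\
c\,g_{\FS}\le g_B\le e^{C\ell}g_{\FS},\qquad
0\le dd^c\ell\le C\omega_B,\qquad \int_Be^{c\ell}d\nu_B<\infty.\label{eq_ell}
\end{gather}
\end{lem}
\begin{proof}
We have $|\mu^*\xi|_{g_s}=|V_\xi|_{g_s}$, and the average of $\omega|_{X_y}$ under translations is $s\omega_y$. This gives \eqref{eq_avg}.

Let $sA$ be the hermitian matrix of $\omega|_{X_y}$ in linear coordinates that are unitary for $\omega_y$. In the dual frame of $T_yB$, the metric on the orthogonal complement of $TX_y$ has the matrix $s^{-1}\,{}^tA^{-1}$. So the first identity of \eqref{eq_push} says that $(\det A)A^{-1}$ has average ${\rm Id}$. Its entries are the coefficients of the closed form $(s^{-1}\omega|_{X_y})^{n-1}$, whose average is $\omega_y^{n-1}$, and the identity follows. The second identity holds because $TX_y$ and its complement $J_{1,s}TX_y$ are both $\omega_1$-Lagrangian and are $\omega$-orthogonal to each other.

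Using \eqref{eq_avg} for one fixed metric, we get $g_B\ge cg_{\FS}$, and hence the bound on $dd^c\ell$. By the coarea formula and the \L ojasiewicz inequality for the Jacobian of $\mu$, the density $\omega_B^n/\omega_{\FS}^n$ is at most $e^{C\ell}$. This gives the upper bound on $g_B$. Finally, $\|\sigma\circ\mu\|^{-2c}$ is integrable on $X$ for small $c$.
\end{proof}

By \eqref{eq_push}, $\omega_B$ extends to a closed positive current on $B$.

\subsection{Period matrices}\label{subsec_period}
Let $\pi\colon\tilde B\to B$ be a projective log resolution of $D$ which is an isomorphism over $B^\circ$. For a point of $\tilde B$, choose rational functions $\zeta_1,\dots,\zeta_n$ which are coordinates centered at this point, with $\pi^{-1}(D)\subset\{\zeta_1\cdots\zeta_n=0\}$ locally. Put $\zeta_j=w_j^m$, where $m$ is chosen so that the monodromies in $w$ are unipotent. We call this a {\it chart}. The following is the nilpotent orbit theorem in weight one.

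\begin{fact}[{\cite{Sch}; cf.\ \cite[Section 4]{TZ}}]\label{fact_period}
After rescaling $w$, the following holds near the closed unit polydisc, off the coordinate hyperplanes. There is a flat multivalued $\vartheta$-symplectic basis $e_1,\dots,e_n,e'_1,\dots,e'_n$ of $H_1(X_y,\R)$, with $e_1,\dots,e_n$ single-valued, whose period matrix is
\begin{equation}\label{eq_tau}
\tau=\sum_j\frac{\log w_j}{2\pi\ii}N_j+\tau_0(w),\qquad Y:=\im\tau\ge c\,{\rm Id}.
\end{equation}
Here $\tau_0$ is holomorphic on the whole polydisc, $N_j\ge0$ is real symmetric, and $N_j=0$ unless $\{w_j=0\}$ lies over $D$.
\end{fact}

In particular $Y\le C\ell\,{\rm Id}$. For $v\in\C^n$ put $|v|_*^2:={}^t\bar vY^{-1}v$, and let $\|v\|$ be the Euclidean norm. For $\eta\in H^1(X_y,\R)$ let $|\eta|$ be the $g_y$-length of its constant representative. If $\alpha,\alpha'\in\R^n$ are the periods of $\eta$ over $(e_i)$ and $(e_i')$, then
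\begin{equation}\label{eq_hodge}
|\eta|=|\tau\alpha-\alpha'|_* .
\end{equation}

A {\it sector} is a subset $\{0<|\zeta_j|<1,\ \arg\zeta_j\in I_j\mbox{ for all }j\}$ of $B^\circ$, where each $I_j$ is $(-\pi,\pi)$ or $(0,2\pi)$. On a sector we fix branches of $\log w_j$, so that $\re\tau$ is bounded. Therefore
\begin{equation}\label{eq_lattice}
\frac{c}{\ell}\,\|(\alpha,\alpha')\|^2\le|\eta|^2\le C\ell\,\|(\alpha,\alpha')\|^2,
\qquad \diam(X_y,g_y)^2\le C\ell(y).
\end{equation}
Finitely many sectors cover a dense subset of $B$, so the diameter bound holds on all of $B^\circ$.

\subsection{Bohr-Sommerfeld fibers}\label{subsec_BS}
Let $b\in B$ be any point and $W$ a small coordinate ball centered at $b$. By subanalytic triviality, the inclusion $X_b\subset U:=\mu^{-1}(W)$ is a homotopy equivalence. Loops and chains in $X_b$ are taken to be subanalytic. By Fact \ref{fact_mat}, $\Theta$ has integral zero on every $2$-chain in $X_b$. Hence there is a smooth complex $1$-form $\lambda$ on $U$ with
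\[
d\lambda=\Theta,\qquad\int_e\lambda=0\quad\mbox{for every loop }e\subset X_b .
\]
Put $\gamma:=\re\lambda$ and
\[
a_b(y):=[\gamma|_{X_y}]\in H^1(X_y,\R)\qquad(y\in W^\circ).
\]
The periods of $a_b$ are action coordinates. The connection $\nabla+\ii k\gamma$ on $L^k|_U$ is flat, and along $X_b$ it has the same holonomy as $\nabla$. So $b\in BS_k$ if and only if its holonomy character $\chi_b\colon H_1(U,\Z)\to S^1$ is trivial.

\begin{lem}\label{lem_char}
If $\chi_b$ is trivial on $H_1(X_y,\Z)$ for some $y\in W^\circ$, then $b\in BS_k$.
\end{lem}
\begin{proof}
Over $W^\circ$ the map $\mu$ is a fiber bundle with connected fibers, so $\chi_b$ descends to a character of $H_1(W^\circ,\Z)$. This group is generated by the meridians of the components $D'$ of $D\cap W$. If a component of $\mu^*D'$ has multiplicity $m$, its meridian is contractible in $U$ and maps to $m$ times the meridian of $D'$. By Fact \ref{fact_mult} the descended character is trivial. Since $H_1(\mu^{-1}(W^\circ),\Z)\to H_1(U,\Z)$ is surjective, $\chi_b$ is trivial.
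\end{proof}

\section{Convergence of spectral structures}\label{sec_spec}

\subsection{Compact convergence}
We use the terminology of Kuwae and Shioya \cite{KS}. Hilbert spaces $H_s$ {\it converge} to $H_0$ if we are given linear maps $\Phi_s$ from a dense subspace of $H_0$ to $H_s$ with $\|\Phi_su\|\to\|u\|$. Then $f_s\to f_0$ {\it strongly} if $\lim_j\limsup_s\|\Phi_su_j-f_s\|=0$ for some $u_j\to f_0$. It converges {\it weakly} if $\langle f_s,f'_s\rangle\to\langle f_0,f_0'\rangle$ whenever $f_s'\to f'_0$ strongly. Bounded operators $T_s$ converge {\it compactly} to $T_0$ if $\langle T_sf_s,f_s'\rangle\to\langle T_0f_0,f_0'\rangle$ for all weakly convergent $f_s,f_s'$.

\begin{dfn}\label{dfn_conv}
Let $A_s$ be nonnegative self-adjoint operators on $H_s$ with closed forms $\cE_s$. We say that $(H_s,A_s)\to(H_0,A_0)$ {\it compactly} if the following hold.
\begin{itemize}
\item[(a)] If $f_s\to f_0$ weakly, then $\cE_0(f_0)\le\liminf\cE_s(f_s)$.
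\item[(b)] Every $f_0$ is the strong limit of some $f_s$ with $\limsup\cE_s(f_s)\le\cE_0(f_0)$.
\item[(c)] If $s_i\to0$ and $\|f_{s_i}\|^2+\cE_{s_i}(f_{s_i})$ is bounded, then a subsequence of $f_{s_i}$ converges strongly.
\end{itemize}
Conditions (a) and (b) together are called {\it Mosco convergence}.
\end{dfn}

Compact convergence is unaffected by adding a constant to all the operators. It implies the convergence of the eigenvalues with multiplicity. It also implies the compact convergence of the spectral projections onto a bounded interval whose endpoints are outside the limit spectrum \cite[Section 2]{KS}.

\subsection{The base as a metric measure space}

\begin{fact}[{\cite[Theorem 1.2 and Section 2]{TZ}; see also \cite{Sze}}]\label{fact_base}
The identity of $B^\circ$ extends to a homeomorphism from the metric completion of $(B^\circ,g_B)$ to $B$. With the resulting distance $d_B$ we have $\nu_B=\cH^{2n}$, and $(B,d_B,\nu_B)$ is an ${\rm RCD}(0,2n)$ space.
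\end{fact}

\begin{rem}
In \cite{TZ} this space is obtained as a measured limit of Ricci-flat metrics on $X$, so it is ${\rm RCD}(0,4n)$. It is a smooth Riemannian $2n$-manifold on an open set of full measure. Hence the Bochner inequality with Hessian term \cite{Gig2} improves the dimension to $2n$.

The manifold $X$ is assumed to be projective in \cite{TZ}, but this is no restriction. The forms $\Theta+t\mu^*\omega_{\FS}$ define complex structures for which $\mu$ is a Lagrangian fibration with the same fibers \cite{Ver}, and the fields $V_\xi$ and the metric $g_B$ do not change. A rational class close to $[\omega_3]$ is of type $(1,1)$, and then K\"ahler, for a suitable small $t\in\C$.
\end{rem}

\begin{fact}\label{fact_RCD}
On an ${\rm RCD}(0,2n)$ space $(Z,d,\cH^{2n})$ the following hold.
\begin{itemize}
\item[(i)] The Bishop-Gromov inequality, the Poincar\'e inequality and the weak Harnack inequality for superharmonic functions hold. A function in $H^{1,2}_{\rm loc}$ with $|df|\le1$ a.e.\ is locally $1$-Lipschitz. Moreover $\square\, d(z,\cdot)^2\le4n$ weakly \cite{AGS,BB,Gig1}.
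\item[(ii)] If $\square f=\kappa$ weakly on $B(z,r)$ with $\kappa$ constant, then $f$ is locally Lipschitz, and $\sup_{B(z,r/2)}|df|^2\le C\fint_{B(z,r)}|df|^2+C\kappa^2r^2$ \cite{Jia}.
\item[(iii)] Every sequence of blow-ups at a point subconverges, in the pointed measured Gromov-Hausdorff sense, to an ${\rm RCD}(0,2n)$ metric cone with the measure $\cH^{2n}$. On it $\square\br^2=4n$ \cite{DPG}.
\item[(iv)] Along a convergent sequence of such spaces the Dirichlet energies Mosco converge. A sequence bounded in $H^{1,2}$, whose $L^2$-mass outside large balls is uniformly small, has a strongly convergent subsequence \cite[Section 6]{GMS}.
\end{itemize}
\end{fact}

Thus $cr^{2n}\le\nu_B(\cB(b,r))\le Cr^{2n}$ for $r\le1$. By \eqref{eq_ell} and Jensen's inequality,
\begin{equation}\label{eq_jensen}
\fint_{\cB(b,r)}\ell\,d\nu_B\le C\log r^{-1}\qquad(r\le1/2).
\end{equation}
Next, $\int_{\ell<2M}|d\ell|^2=\int(2M-\ell)_+\square_B\ell\le CM$. So the cut-off functions $\min\{1,(2-\ell/M)_+\}$ have energy $O(M^{-1})$, and $D$ has zero capacity. Consequently a bounded function of finite energy on $W^\circ$ lies in $H^{1,2}_{\rm loc}(W)$, and a bounded solution of $\square_Bf=\kappa$ on $W^\circ$ is a weak solution on $W$. The same holds for supersolutions.

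\section{Main results and outline of the proof}\label{sec_outline}

Semi-flat metrics were introduced in \cite{GSVY}. They are known to approximate collapsing Ricci-flat metrics on compact subsets of $X^\circ$ \cite{GW,GTZ,HT,DJZ}. We need an estimate that reaches the singular fibers. In Proposition \ref{prop_SF} we associate with $g_s$ a semi-flat metric $g_s^{\SF}$ on $X^\circ$, with K\"ahler form $\omega_s^{\SF}$, and a function $\varphi$ such that $\omega_{3,s}=\omega_s^{\SF}+dd^c\varphi$. The function
\[
Q:=\tr_{\omega_{3,s}}\omega_s^{\SF}-2n\ge0
\]
measures the difference between the two metrics. Let $\sH_t$ be the heat semigroup of $g_s$.

\begin{thm}\label{thm_approx}
There are $s_0,C>0$ depending only on $(X,\Theta,\mu)$ and $\sigma$ such that, for $s\le s_0$ and $0<t\le1$,
\[
|\varphi|\le Cs\ell,\qquad\fint_XQ\,d\nu\le Cs^2,\qquad
\sup_X\sH_tQ\le\frac{Cs}{t}\log\frac1{st},\qquad\sup_X\sH_t\ell\le C\log\frac1{st}.
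\]
\end{thm}

The next two theorems concern only the base. In both, $b\in B$ is arbitrary.

\begin{thm}\label{thm_action}
$|a_b(y)|/d_B(b,y)\to1$ as $y\to b$ in $B^\circ$.
\end{thm}

\begin{thm}\label{thm_cone}
As $r\to0$, the spaces $(B,r^{-1}d_B,r^{-2n}\nu_B,b)$ converge in the pointed measured Gromov-Hausdorff sense to a metric cone $\cC_b$.
\end{thm}

Define Hilbert spaces and closed forms by
\begin{align*}
H_s&:=L^2(X,\nu_s,L^k),&\cE_s(f)&:=\int_X|\nabla f|^2_{g_s}d\nu_s,\\
H_0&:=\bigoplus_{b\in BS_k}L^2(\cC_b,\cH^{2n})\otimes\C,&
\cE_0(u)&:=\sum_b\int_{\cC_b}\left(|du_b|^2+k^2\br^2|u_b|^2\right)d\cH^{2n}.
\end{align*}

\begin{thm}\label{thm_cpt}
The set $BS_k$ is finite, and $(H_s,\cE_s)\to(H_0,\cE_0)$ compactly.
\end{thm}

The first three theorems lead to the fourth as follows. Theorem \ref{thm_approx} allows us to replace $g_s$ by $g_s^{\SF}$ in the energy of a section, once the section has been smoothed by the heat flow for time $\sqrt s$. For $g_s^{\SF}$ the energy splits into fiberwise Fourier modes. Only one mode for each $b\in BS_k$ can carry mass in the limit, and its potential is $k^2|a_b|^2/s$. By Theorems \ref{thm_action} and \ref{thm_cone}, this mode converges to the harmonic oscillator on $\cC_b$.

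\section{The approximation of \hK metrics}\label{sec_approx}

In this section we write $\omega=\omega_{3,s}$ and $\omega^{\SF}=\omega_s^{\SF}$.

\subsection{Semi-flat metrics}
The next proposition is a variant of the $\del\delb$-lemma of \cite[Proposition 3.1]{GTZ}, with a global normalization of the potential.

\begin{prop}\label{prop_SF}
There is $\varphi\in C^\infty(X^\circ)$ such that $\omega^{\SF}:=\omega-dd^c\varphi$ is a K\"ahler form with the following properties.
\begin{itemize}
\item[(i)] Over a small ball in $B^\circ$ there are action-angle coordinates $x_i\in\R$, $\theta_i\in\R/\Z$ $(1\le i\le2n)$ with
\begin{gather*}
\omega_1=\sum dx_i\wedge d\theta_i,\qquad
\omega^{\SF}=\frac s2\sum\vartheta_{ij}\,d\theta_i\wedge d\theta_j+s^{-1}\mu^*\omega_B,\\
g_s^{\SF}=s\sum g_y(\del_{\theta_i},\del_{\theta_j})\,d\theta_id\theta_j+s^{-1}\mu^*g_B .
\end{gather*}
\item[(ii)] The functions $\mathcal I_j:=\mu_*(\varphi\,\omega^j\wedge(\omega^{\SF})^{n-j})/\mu_*(\omega^n)$ satisfy $\sum_{j=0}^n\mathcal I_j=0$.
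\end{itemize}
\end{prop}
\begin{proof}
Over a small ball, the action coordinates $x_i$ are the real parts of the periods of a primitive of $\Theta$, and these periods are holomorphic. So the fields $V_i:=V_{dx_i}$ generate a holomorphic action of $\R^{2n}/\Z^{2n}$ by translations. Let $\hat\omega$ be the average of $\omega$ under this action. It is a globally defined K\"ahler form on $X^\circ$.

Solve $\omega-\hat\omega=dd^c\varphi_0$ on each fiber, with $\varphi_0$ of mean zero. Then $\eta:=\omega-\hat\omega-dd^c\varphi_0$ is a closed $(1,1)$-form with average zero which vanishes on the fibers. The form $\iota_{V_i^{1,0}}\eta$ is $\delb$-closed and has the shape $\sum c_jd\bar y_j$, where $y_j$ are coordinates on $B$. So the $c_j$ are holomorphic, hence constant, on each fiber. Thus $\mathcal L_{V_i}\eta=d\iota_{V_i}\eta$ is a pullback from $B$. Its average is zero, so it vanishes. Therefore $\eta$ is invariant, and $\eta=0$.

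Let $\theta^i$ be the $1$-forms dual to the $V_i$ that vanish on the $\hat\omega$-orthogonal complement of the fibers. The form $\iota_{V_i}\hat\omega=s\sum_j\vartheta_{ij}\theta^j$ is closed, and $(\vartheta_{ij})$ is a constant invertible matrix. So $\theta^i=d\theta_i$ for angle coordinates $\theta_i$, and
\[
\hat\omega=\frac s2\sum\vartheta_{ij}\,d\theta_i\wedge d\theta_j+\mu^*\kappa_0
\]
for a form $\kappa_0$ on the base. Define $\varphi$ by subtracting from $\varphi_0$ the function on $B^\circ$ that makes (ii) true. Then $\omega^{\SF}$ has the same shape, with some $\kappa$ in place of $\kappa_0$. By (ii),
\[
\mu_*\left(\omega^{n+1}-(\omega^{\SF})^{n+1}\right)=\mu_*(\omega^n)\,dd^c\sum_j\mathcal I_j=0,
\]
so $\kappa=s^{-1}\omega_B$ by \eqref{eq_push}.

Finally, $\omega_1-\sum dx_i\wedge d\theta_i$ is closed and annihilated by the $V_i$, so it equals $\mu^*\beta$ for some $\beta$. Put $S:=\sum_{j=0}^{n-1}\omega^j\wedge(\omega^{\SF})^{n-1-j}$. The form $\omega_1\wedge S$ has degree $2n$ and vanishes on the fibers. Hence
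\begin{equation}\label{eq_S}
\omega^n-(\omega^{\SF})^n=dd^c(\varphi S),\qquad\mu_*(\varphi\,\omega_1\wedge S)=0 .
\end{equation}
It follows that $\mu_*(\omega^n)\beta=\mu_*(\omega_1\wedge(\omega^{\SF})^n)=\mu_*(\omega_1\wedge\omega^n)=0$.
\end{proof}

By (i) and the definition of $g_B$, the metric $g_s^{\SF}$ is compatible with $\omega_1$, as is $g_s$. So the relative eigenvalues of the two metrics occur in pairs $\lambda,\lambda^{-1}$. It follows that $Q=\tr_{\omega^{\SF}}\omega-2n$, and that $(\lambda-1)^2/\lambda\le Q$ for every eigenvalue. With $E:=Q+\sqrt Q$ we obtain
\begin{equation}\label{eq_Q}
(1+E)^{-1}g_s^{\SF}\le g_s\le(1+E)g_s^{\SF},\qquad
\square_{g_s}\varphi=-Q,\qquad\square_{g_s^{\SF}}\varphi=Q .
\end{equation}

\subsection{An estimate on abelian varieties}
To apply the maximum principle we need a logarithmic bound on $\varphi$ whose coefficient does not depend on the K\"ahler class. It is essential that the two terms in the next lemma are added rather than multiplied.

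\begin{lem}\label{lem_torus}
If $\phi\in C^\infty(X_y)$ satisfies $0\le\omega_y+dd^c\phi\le\Lambda\omega_y$ with $\Lambda\ge2$, then
\[
\max\phi-\min\phi\le C\left(\diam(X_y,g_y)^2+\log\Lambda\right),
\]
where $C$ depends only on $n$ and $v_0$.
\end{lem}
\begin{proof}
After an isogeny of bounded degree and a rescaling, we may assume that the torus is $\C^n/(\Z^n+\tau\Z^n)$ with its principal polarization, and that $\tau$ is Siegel reduced. Then $Y=\im\tau={}^tT\mathsf DT$, where $T$ is upper triangular and unipotent with bounded entries, and $\mathsf D={\rm diag}(d_j)$ with $d_1\ge c$ and $d_j\le Cd_{j+1}$. In particular $Y\ge c\,{\rm Id}$, $Y_{jj}\le Cd_j$, and the matrix $Y^{-1}\mathsf D=T^{-1}(\mathsf D^{-1}\,{}^tT^{-1}\mathsf D)$ is bounded.

Translate so that $\phi(0)=\min\phi$. Write $z=x+\ii u$ and $q(u):=\frac12{}^tuY^{-1}u$. The function $\Phi:=\phi+q$ is plurisubharmonic. So $M(u):=\max_x\Phi(x+\ii u)$ is convex, and $M-q$ is $Y\Z^n$-periodic.

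Choose a maximum point of $\phi$ whose imaginary part $u_*$ satisfies $2q(u_*)\le\diam^2$. From $M(0)+M(2u_*)\ge2M(u_*)$ we get
\begin{equation}\label{eq_M0}
M(0)\ge\max\phi-\diam^2 .
\end{equation}

Put $R=4\sqrt n$, and let $p$ be a subgradient of $M$ at a point $u$ with $\|u\|\le R$. Moving $u$ by $\pm$ the $j$-th column of $Y$ changes $M$ by $\pm u_j+Y_{jj}/2$. Hence $|(Yp)_j|\le R+Y_{jj}/2\le Cd_j$, and $p=(Y^{-1}\mathsf D)(\mathsf D^{-1}Yp)$ is bounded. Therefore $\Phi\le M(0)+C$ on $\{\|z\|\le R\}$. On the other hand, $\Phi=M(0)$ at some point of $[0,1]^n\subset\{\|z\|\le R/4\}$.

Let $\mathsf S(r)$ be the mean of $\Phi$ on $\{\|z\|=r\}$. Poisson's inequality gives $\mathsf S(R/2)\ge M(0)-C$. Since $\mathsf S$ is convex in $\log r$ and $\mathsf S(R)\le M(0)+C$, we get $\mathsf S(r)\ge M(0)-C\log(R/r)$ for $r\le R/2$. The Euclidean Laplacian of $\Phi$ is at most $C\Lambda$, so $\phi(0)\ge\mathsf S(r)-C\Lambda r^2$. Take $r=\Lambda^{-1/2}$ and use \eqref{eq_M0}.
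\end{proof}

\subsection{Proof of Theorem \ref{thm_approx}}\mbox{}

{\it Step 1: a subsolution.}
By \eqref{eq_ell} we have $|V_\xi|_{g_s}^2=|\mu^*\xi|^2_{g_s}\le C_se^{C\ell}|V_\xi|^2_{g_y}$. So Lemma \ref{lem_torus} applies to $\varphi/s$ with $\Lambda=C_se^{C\ell}$. By Proposition \ref{prop_SF} (ii), $\varphi$ vanishes somewhere on each fiber. With \eqref{eq_lattice} we get
\[
|\varphi|\le A_0s\ell+C_s,
\]
where $A_0$ does not depend on the metric. Put $u:=-\varphi-(A_0+1)s\ell$. This function is integrable and tends to $-\infty$ along $\mu^{-1}(D)$. Since $dd^c\ell\le Cs\,\omega^{\SF}$, \eqref{eq_Q} gives, for small $s$,
\begin{equation}\label{eq_sub}
\square_{g_s}u\ge Q-Cs^2(Q+2n)\ge Q/2-Cs^2\qquad\mbox{on }X^\circ .
\end{equation}
Let $F_M$ be a smooth convex function that is the identity on $[-M,\infty)$ and constant on $(-\infty,-2M]$. Then $F_M(u)$ is smooth on $X$, and $\square_{g_s}F_M(u)\ge F_M'(u)Q/2-Cs^2$. Integrating and letting $M\to\infty$, we get $\fint Q\le Cs^2$. In the same way \eqref{eq_sub} holds on $X$ in the sense of distributions.

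{\it Step 2: the diameter.}
We adapt an argument of \cite{DPS,Tos}. Fix a ball $W_0\Subset B^\circ$ in action coordinates, and put $U_0:=\mu^{-1}(W_0)$. On $U_0$ we have $sg_s^{\SF}\le C\sum(dx_i^2+d\theta_i^2)$. For $p\in X$ let $\rho_p:=\sqrt s\,d_{g_s}(p,\cdot)$, and let $m_p$ be its mean on $U_0$. By \eqref{eq_Q}, the squared gradient of $\rho_p$ in the coordinates $(x,\theta)$ is at most $C(1+E)$. Step 1 and the flat Poincar\'e inequality give $\fint_{U_0}|\rho_p-m_p|^2\le C$.

Hence an annulus $\{|\rho_p-m_p|\le C_1\}$ has measure at least $\nu(U_0)/2$. If $m_p>C_1$, the Bishop-Gromov inequality bounds this measure by $\nu(X)\bigl(1-(\frac{m_p-C_1}{m_p+C_1})^{4n}\bigr)$. So $m_p\le C$ for every $p$. Since $\sqrt s\,d_{g_s}(p,p')\le m_p+m_{p'}$,
\begin{equation}\label{eq_diam}
\diam(X,g_s)^2\le C/s .
\end{equation}

{\it Step 3: the potential.}
On a closed manifold with nonnegative Ricci curvature, the lower bound for the Green function \cite{LY} shows that
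\begin{equation}\label{eq_green}
\square f\ge-\kappa\quad\Longrightarrow\quad\sup f\le\fint f+C\kappa\diam^2 .
\end{equation}
Integration by parts on a fiber gives $\mathcal I_0\ge\mathcal I_1\ge\dots\ge\mathcal I_n$. So the fiber mean $\bar\varphi=\mathcal I_0$ is nonnegative, and $\fint u\le0$. Applying \eqref{eq_green} to $F_M(u)$, we get $u\le Cs$, that is, $\varphi\ge-Cs\ell$. Then $\bar\varphi=-\sum_{j\ge1}\mathcal I_j\le Cs\ell$. On the flat fiber we have $\square_{g_y}\varphi\ge-ns$, so \eqref{eq_green} and \eqref{eq_lattice} give $\varphi\le\bar\varphi+Cs\ell$. Thus $|\varphi|+|u|\le Cs\ell$.

{\it Step 4: the heat flow.}
By \eqref{eq_diam} and \cite{LY}, the heat kernel with respect to $\nu/\nu(X)$ is at most $C(st)^{-2n}$ for $t\le2$. By Jensen's inequality and \eqref{eq_ell},
\[
\sH_t\ell\le c^{-1}\log\sH_te^{c\ell}\le C\log\frac1{st}.
\]
Now \eqref{eq_sub} gives
\[
\int_t^{2t}\sH_{t'}Q\,dt'\le2(\sH_{2t}u-\sH_tu)+Cs^2t\le Cs\log\frac1{st}.
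\]
By the Li-Yau inequality, $t^{2n}\sH_tQ$ is nondecreasing in $t$. The bound on $\sH_tQ$ follows. \qed

\section{Neighborhood of arbitrary fibers}\label{sec_sing}

In this section we prove Theorem \ref{thm_action}. Fix $b\in B$, and take $W,\lambda$ as in Subsection \ref{subsec_BS}. Fix finitely many charts centered at points of $\pi^{-1}(b)$, with images in $W$, such that the sets $\{\max_j|\zeta_j|<1/2\}$ cover $\pi^{-1}(b)$. Write $d_b:=d_B(b,\cdot)$ and $\cB_r:=\cB(b,r)$.

\subsection{Periods}
In a chart, let $z,z'\in\C^n$ be the periods of $\lambda$ over $(e_i)$ and $(e'_i)$. Their differentials are the periods of the holomorphic $1$-forms obtained by contracting $\Theta$. So $z,z'$ are holomorphic, $z$ is single-valued, and
\begin{equation}\label{eq_special}
dz'=\tau\,dz,\qquad\omega_B=\frac{\ii}2\sum Y_{ij}\,dz_i\wedge d\bar z_j .
\end{equation}

\begin{lem}\label{lem_periods}
The functions $z$, $N_jz/w_j$ and
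\[
z'':=z'-\sum_j\frac{\log w_j}{2\pi\ii}N_jz
\]
extend holomorphically to the polydisc, and $F:=(z,z'')$ vanishes at every point lying over $b$. In particular $(z,z')\to0$ as $y\to b$ in a sector.
\end{lem}
\begin{proof}
The pullback of the closed positive current $\omega_B$ has locally finite mass, and $Y\ge c\,{\rm Id}$. So the derivatives of $z$ are square integrable, and $z$ extends. From $d(\tau dz)=0$ we see that $\sum_jw_j^{-1}dw_j\wedge N_jdz$ is holomorphic. Hence $N_jz$ is constant on $\{w_j=0\}$, and $N_j(z-z(0))$ is divisible by $w_j$. It follows that
\[
z'-\sum_j\frac{\log w_j}{2\pi\ii}N_j(z-z(0))
\]
has a holomorphic differential. So $(z,z')$ is continuous on closed sectors. It remains to show that its value is zero at each point over $b$, the center included.

Take a segment $w(\rho)$, $0\le\rho\le\rho_0$, that starts at such a point and avoids the coordinate hyperplanes for $\rho>0$. Let $y(\rho)$ be its image in $B$. For small $\rho_0$, the compact subanalytic set $\{(\rho,x);\ \mu(x)=y(\rho)\}$ retracts by deformation onto $\{0\}\times X_b$. So an integral $1$-cycle $e$ of $X_{y(\rho_0)}$ is homologous to a cycle of $X_b$ through a subanalytic $2$-chain $\Gamma$ in this set. By Stokes' theorem and the choice of $\lambda$, for almost every $\rho_1$ the period of $\lambda$ over the transport of $e$ to $y(\rho_1)$ is $\int_{\Gamma\cap\{\rho\le\rho_1\}}\Theta$. Since $\Gamma$ has finite area, this tends to $\int_{\Gamma\cap\{\rho=0\}}\Theta=0$ as $\rho_1\to0$.
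\end{proof}

Put
\[
K:=\im(\bar z\cdot z'),\qquad\psi:=z\cdot dz'-z'\cdot dz=(\tau z-z')\cdot dz .
\]
Here $K$ is the usual special K\"ahler potential \cite{Fre}, and $\psi$ is known in Seiberg-Witten theory from Matone's relation \cite{Mato}. Neither depends on the symplectic basis, so both are defined on $W^\circ$. By Lemma \ref{lem_periods}, $K$ is bounded near $b$ and $K(y)\to0$ as $y\to b$. The form $\psi$ is closed, because $\tau$ is symmetric. By the same lemma it is holomorphic on each polydisc. So it is square integrable near $b$ and extends holomorphically. Hence, near $b$, $\im\psi=dG$ for a pluriharmonic function $G$, and $|dG|\le C$ by \eqref{eq_ell}.

By \eqref{eq_special}, $dK=\im((\tau\bar z-\bar z')\cdot dz)$, and the covector $\im(v\cdot dz)$ has length $|v|_*$. Thus
\begin{equation}\label{eq_norms}
|dK|=|\bar\tau z-z'|_*,\qquad|dG|=|\tau z-z'|_* .
\end{equation}
Expanding these expressions, and using \eqref{eq_hodge} for $a_b=(\re z,\re z')$, we obtain
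\begin{equation}\label{eq_identities}
\square_BK=4n,\qquad|dK|^2-|dG|^2=4K,\qquad|a_b|=\tfrac12|dK+dG| .
\end{equation}

\begin{lem}\label{lem_small}
There is $\delta>0$ with the following property. For every $\ve>0$ and all small $r$, we have $|dG|\le\ve|dK|$ almost everywhere on $\cB_r\cap\{\ell\le r^{-\delta}\}$.
\end{lem}
\begin{proof}
By Hironaka's theorem there is a modification of the polydisc on which the ideal of $F$, the pullback of the maximal ideal of $b$, and the function $w_1\cdots w_n$ are locally monomial. Cover the preimage of $b$ by finitely many coordinate systems of this kind, and call them $w$ again. The old coordinates are monomials times units. So \eqref{eq_tau} still holds with new $N_j\ge0$ and $\tau_0$, and the new $F$ differs from the old one by an invertible holomorphic matrix.

Now $F=w^\alpha F_1$ with $F_1$ nowhere zero, and the ideal of $b$ is $(w^\beta)$. By Lemma \ref{lem_periods}, $\beta_j>0$ implies $\alpha_j>0$. Over $\cB_r$ we have $|w^\beta|\le Cr$ by \eqref{eq_ell}. Hence there is $\delta>0$ such that, for small $r$, each point over $\cB_r$ has an index $j$ with $\alpha_j\ge1$ and $|w_j|\le r^\delta$.

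The relation $dz'=\tau dz$ reads
\[
\tau_0\,w_j\del_jz-w_j\del_jz''=\frac{N_jz}{2\pi\ii}.
\]
Since $w_j\del_jF=\alpha_jF+O(|w_j|\|F\|)$ and $\tau_0z-z''=\tau z-z'$, we get
\begin{equation}\label{eq_euler}
|dG|\le|N_jz|_*+C|w_j|\|F\| .
\end{equation}
Put $\Sigma:=|dK|+|dG|$. By \eqref{eq_norms} we have $|Yz|_*\le\Sigma$. Since $c\le Y\le C\ell$, it follows that $\|z\|\le C\Sigma$ and $\|\tau_0z-z''\|\le C\sqrt\ell\,\Sigma$, so $\|F\|\le C\sqrt\ell\,\Sigma$. By \eqref{eq_tau} we have $0\le N_j\log|w_j|^{-1}\le CY$, so $|N_jz|_*\le C\Sigma/\log|w_j|^{-1}$. Where $\ell\le r^{-\delta}$, \eqref{eq_euler} becomes
\[
|dG|\le C\left(\frac1{\log r^{-1}}+r^{\delta/2}\right)\Sigma,
\]
and the coefficient tends to zero with $r$.
\end{proof}

\subsection{The potential and the distance}

\begin{prop}\label{prop_K}
As $y\to b$ in $B^\circ$, we have $|dG|=o(d_b)$ and $K=(1+o(1))d_b^2$.
\end{prop}
\begin{proof}
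Since $D$ has zero capacity, $\square_BK=4n$ and $\square_BG=0$ hold weakly near $b$. So $K$ is Lipschitz there, and $K(b)=0$. Put $M(r)^2:=\fint_{\cB_r}|dK|^2$. The set $\{\ell>r^{-\delta}\}$ has measure at most $Ce^{-cr^{-\delta}}$, and $dG$ is bounded. Therefore Lemma \ref{lem_small} gives
\begin{equation}\label{eq_dG}
\fint_{\cB_r}|dG|^2\le o(1)\left(M(r)^2+r^2\right).
\end{equation}
By Fact \ref{fact_RCD} (ii), $|K|\le Cr(M(r)+r)$ on $\cB_{r/2}$. By the Poincar\'e inequality the same bound holds for $\fint_{\cB_r}K$. Averaging the second identity of \eqref{eq_identities}, we get
\[
(1-o(1))M(r)^2\le Cr(M(r)+r),
\]
so $M(r)\le Cr$. By \eqref{eq_dG} and Fact \ref{fact_RCD} (ii), we conclude that $|dK|\le Cd_b$ and $|dG|=o(d_b)$.

Fix $0<\ve<1$. For small $r$, \eqref{eq_identities} now gives $|dK|^2<4(K+\ve^2r^2)$ on $\cB_r\setminus D$. So $\sqrt{K+2\ve^2r^2}$ is locally $1$-Lipschitz, and $K\le d_b^2+3\ve r^2$ on $\cB_r$. The function $f:=d_b^2+3\ve r^2-K$ is therefore nonnegative. It is superharmonic by Fact \ref{fact_RCD} (i), and $f(b)=3\ve r^2$. The weak Harnack inequality gives $(\fint_{\cB_{r/4}}f^p)^{1/p}\le C\ve r^2$ for some $p>0$. Since $f$ is $Cr$-Lipschitz, $r^{-2}\sup_{\cB_{r/8}}f$ is bounded by a quantity that tends to zero with $\ve$. This proves the second assertion.
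\end{proof}

By \eqref{eq_identities} and Proposition \ref{prop_K}, $|dK|=(2+o(1))d_b$ and $|a_b|=(1+o(1))d_b$. This proves Theorem \ref{thm_action}.

The function $K$ also lets us localize Theorem \ref{thm_approx} on the base. A bar denotes the mean over the fibers.

\begin{lem}\label{lem_Qloc}
For small $r$ and $s$ we have $\fint_{\cB_r}\bar Q\,d\nu_B\le Cs^2r^{-2}\log r^{-1}$.
\end{lem}
\begin{proof}
Averaging the last identity of \eqref{eq_Q} over the fibers gives $s\square_B\bar\varphi=\bar Q$. For a large constant $A$, the function $f:=\bar\varphi-As\ell$ satisfies
\[
-Cs\ell\le f\le-s\ell,\qquad\square_Bf\ge s^{-1}\bar Q-Cs .
\]
Compose $K/r^2$ with a fixed cut-off function. We get $0\le\chi\le1$, equal to $1$ on $\cB_r$ and supported in $\cB_{2r}$, with $|\square_B\chi|\le Cr^{-2}$. With $F_M$ as in Step 1 above, $F_M(f)$ is constant near $D$, so
\[
\int\chi\left(F_M'(f)\,s^{-1}\bar Q-Cs\right)\le\int F_M(f)\,\square_B\chi\le Csr^{-2}\int_{\cB_{2r}}\ell .
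\]
Let $M\to\infty$ and use \eqref{eq_jensen}.
\end{proof}

\section{Uniqueness of the tangent cones}\label{sec_cone}

Here we prove Theorem \ref{thm_cone}, with the notation of Section \ref{sec_sing}. {\it Definable} refers to the o-minimal structure $\R_{\rm an,exp}$. We use three standard properties \cite{DM}.
\begin{itemize}
\item A definable function of $r>0$ has a limit in $[-\infty,\infty]$ as $r\to0$.
\item A definable family of nonempty sets has a definable section.
\item The connected components of the members of a definable family form a definable family.
\end{itemize}
By \eqref{eq_tau} and Lemma \ref{lem_periods}, the metric $g_B$, the function $K$ and the action coordinates $x:=(\re z,\re z')$ are definable on each sector. By continuity, $K$ is definable on a small coordinate ball around $b$. We work in this ball, and we may assume that $d_b^2/2\le K\le2d_b^2$ there. We do not know that $d_B$ is definable, so we approximate it by definable functions.

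\subsection{Polygonal paths}
A {\it segment} is a path $[0,1]\to B^\circ$ that lies in one sector and is affine in the coordinates $x$. Let $\mathfrak L_1(y,y')\in[0,\infty]$ be the infimum of the maximal speeds of the segments from $y$ to $y'$. Put
\[
\mathfrak L_m(y,y'):=\inf\Bigl\{\sum_{i=1}^m\mathfrak L_1(y_{i-1},y_i);\ y_0=y,\ y_m=y'\Bigr\}\ \ge\ d_B(y,y').
\]
Since $x$ is a local diffeomorphism, the graph of a segment is a connected component of $\{(t,y'');\ x(y'')=(1-t)x(y)+tx(y')\}$. Hence each $\mathfrak L_m$ is definable.

Take affine coordinates on $\bbP^n$ centered at $b$. Let $\mathcal P$ be the finite set of polynomials consisting of $\sigma$ and of the numerators and denominators of the $\zeta_j$ of our charts. Put
\begin{gather*}
M_p(r):=\sup\{|p(y)|;\ K(y)\le r^2\},\\
S_\delta(r):=\{y;\ K(y)\le r^2/\delta,\ |p(y)|\ge\delta M_p(r)\mbox{ for all }p\in\mathcal P\}.
\end{gather*}
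These are definable.

The ratio $M_p(2r)/M_p(r)$ has a limit as $r\to0$. If the limit were infinite, $M_p(r)$ would decay faster than every power of $r$. This is impossible, because $\nu_B(\cB_r)\ge cr^{2n}$ and $|p|^{-c}$ is $\nu_B$-integrable near $b$ for small $c$. So the limit is finite. Since $p$ is harmonic, the Caccioppoli inequality and Fact \ref{fact_RCD} (ii) give, for each $R$ and all small $r$,
\begin{equation}\label{eq_poly}
|p|+r|dp|\le C(R)M_p(r)\qquad\mbox{on }\cB_{Rr}.
\end{equation}

\begin{lem}\label{lem_segment}
For $\delta,\ve\in(0,1)$ there is $\rho>0$ such that, for small $r$, if $y\in S_\delta(r)$ and $d_B(y,y')<\rho r$, then $\mathfrak L_1(y,y')\le(1+\ve)d_B(y,y')$.
\end{lem}
\begin{proof}
By \eqref{eq_poly}, $|p/p(y)-1|\le C(\delta)\rho$ on $\cB(y,4\rho r)$ for every $p\in\mathcal P$. For small $\rho$, this ball therefore lies in one sector, and on it $\log w_j$ and $\tau$ vary by $O(\rho)$. Since $Y\ge c\,{\rm Id}$, \eqref{eq_hodge} shows that on this ball $g_B$ is within a factor $1+\ve$ of the constant metric $g_B(y)$ in the coordinates $x$.

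Let $y_t$ be a minimizing geodesic from $y$ to $y'$. The straight path from $x(y)$ to $x(y_t)$ lifts to a path starting at $y$ with speed at most $(1+\ve)d_B(y,y_t)$, because such a lift cannot leave the ball. By continuity in $t$, the lift ends at $y_t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_cone}}
Let $Z$ be a tangent cone at $b$, obtained from a sequence $r_i\to0$. By \eqref{eq_poly} we may assume that $p/M_p(r_i)$ converges locally uniformly to a function $p_\infty\not\equiv0$ for each $p\in\mathcal P$. Let $Z'\subset Z$ be the open set where no $p_\infty$ vanishes. For every compact subset of $Z'$ there is $\delta>0$ such that the points approximating it lie in $S_\delta(r_i)$ for large $i$.

{\it Step 1: $Z'$ is dense, and its length metric is $d_Z$.}
Fix $R\ge2$, and choose a constant $A$ with $f:=A-\log|p/M_p(r_i)|\ge1$ on $\cB_{2Rr_i}$. The function $f_M:=\min\{f,M\}$ is superharmonic. Testing with $\chi^2/f_M$ gives $\int\chi^2|d\log f_M|^2\le4\int|d\chi|^2$ for every cut-off function $\chi$. By Fact \ref{fact_RCD} (iv), the limit of $\log f_M/\log M$ has energy $O((\log M)^{-2})$ on $\{\br<R\}$. This limit equals $1$ near $\{p_\infty=0\}$, and elsewhere it tends to $0$ as $M\to\infty$. By the Poincar\'e inequality, $\{p_\infty=0\}$ has measure zero, and then also capacity zero.

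Hence the truncated intrinsic distance in $Z'$ from a given point belongs to $H^{1,2}_{\rm loc}(Z)$, with gradient at most $1$. By Fact \ref{fact_RCD} (i) it is $1$-Lipschitz for $d_Z$, which proves the claim.

{\it Step 2: if $y(r),y'(r)\in S_\delta(r)$ are definable curves, then $d_B(y(r),y'(r))/r$ converges as $r\to0$.}
Choose $r_i$ realizing the lower limit $d_0$, and pass to a tangent cone $Z$ in which the two points converge. Their limits lie in $Z'$. By Step 1 they are joined in $Z'$ by a path of length less than $d_0+\ve$. Subdivide this path finely, approximate the division points, and apply Lemma \ref{lem_segment}. We find an $m$ such that
\[
\limsup_i\mathfrak L_m(y(r_i),y'(r_i))/r_i\le(1+\ve)(d_0+\ve).
\]
The definable function $\mathfrak L_m(y(r),y'(r))/r$ has a limit, so the same bound holds as $r\to0$. Since $d_B\le\mathfrak L_m$ and $\ve$ is arbitrary, the claim follows.

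{\it Step 3.}
Fix $\delta$, and let $\ve$ be smaller than the $\rho$ that Lemma \ref{lem_segment} gives for $(\delta,1/2)$. Choose definable curves $y^1(r),y^2(r),\dots$ in $S_\delta(r)$ successively, with $\mathfrak L_1(y^l(r),y^j(r))\ge\ve r$ for $j<l$ and small $r$, for as long as this is possible. By Lemma \ref{lem_segment} these points are $\ve r/2$-separated, so the process stops by volume doubling. When it stops, every point of $S_\delta(r)$ lies within $\ve r$ of some $y^j(r)$, for all small $r$.

Letting $\delta,\ve\to0$, we obtain a countable family of definable curves. By Step 1 their limits are dense in every tangent cone. By Step 2 the mutual distances of the limits do not depend on the cone. Neither do their distances $\lim\sqrt{K(y^j(r))}/r$ from the vertex. So all tangent cones are isometric as pointed spaces, and Fact \ref{fact_RCD} (iii) completes the proof. \qed

\section{Compact convergence}\label{sec_cpt}

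In this section we prove Theorem \ref{thm_cpt}. The localization by fiberwise Fourier expansion follows \cite{HY1} and \cite[Section 8]{Hat}.

\subsection{Fourier modes}
For $y\in B^\circ$, let $\Xi_y$ be the set of $\xi\in H^1(X_y,\R)$ such that the holonomy of $L^k$ along every loop $e\subset X_y$ is $\exp(\ii\int_e\xi)$. It is a coset of $H^1(X_y,2\pi\Z)$. Near any $b\in B$ we have
\[
\Xi_y=ka_b(y)+\Xi^0_y,
\]
where the coset $\Xi_y^0$ is determined by $\chi_b$ and is locally constant. By Lemma \ref{lem_char}, $0\in\Xi_y^0$ if and only if $b\in BS_k$.

\begin{lem}\label{lem_modes}
The set $BS_k$ is finite. For each small $r_0>0$ there is $c>0$ such that
\begin{equation}\label{eq_modes}
|\xi|^2\ge c/\ell(y)\qquad(y\in B^\circ,\ \xi\in\Xi_y),
\end{equation}
unless $y\in\cB(b,r_0)$ and $\xi=ka_b(y)$ for some $b\in BS_k$.
\end{lem}
\begin{proof}
Let $b\in B$. On a sector, the nonzero elements of $\Xi_y^0$ have periods of Euclidean norm at least $c$. The periods of $a_b(y)$ tend to zero as $y\to b$, by Lemma \ref{lem_periods}. So by \eqref{eq_lattice} and continuity, $b$ has a neighborhood $W_b$ on which \eqref{eq_modes} holds for all $\xi\ne ka_b(y)$. By Theorem \ref{thm_action} we may assume that $|a_b|\ge d_B(b,\cdot)/2$ on $W_b^\circ$.

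Suppose that $b'\in BS_k\cap W_b$ and $b'\ne b$. Near $b'$ a bound of the form \eqref{eq_modes} then holds for every $\xi$, in particular for $ka_{b'}$. By Theorem \ref{thm_action} this gives $\ell\ge cr^{-2}$ on $\cB(b',r)$ for small $r$, which contradicts \eqref{eq_jensen}. Both assertions follow by covering $B$ with finitely many $W_b$.
\end{proof}

Fix $r_0$ so that the balls $\cB(b,2r_0)$, $b\in BS_k$, are disjoint and contained in the respective $W_b$.

Over a small ball in $B^\circ$, represent each continuous branch $\xi$ of $\Xi$ by the $1$-form $\xi^{\SF}=\sum\xi_i(y)d\theta_i$, with $\theta_i$ as in Proposition \ref{prop_SF}. Since $\xi_i-kx_i$ is constant, $d\xi^{\SF}=k\omega_1$. So $\nabla+\ii\xi^{\SF}$ is flat with trivial holonomy, and there is a unit section $\be_\xi$ with $\nabla\be_\xi=-\ii\xi^{\SF}\otimes\be_\xi$. These sections form an orthonormal basis of $L^2(X_y,\nu_y,L^k)$. For a smooth section $f=\sum f_\xi(y)\be_\xi$ we get
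\begin{equation}\label{eq_fourier}
\int_{X_y}|\nabla f|^2_{g_s^{\SF}}\,d\nu_y=\sum_{\xi\in\Xi_y}\left(s|df_\xi|^2_{g_B}+s^{-1}|\xi|^2|f_\xi|^2\right).
\end{equation}
The next lemma says that the mode $ka_b$ has no monodromy around $D$.

\begin{lem}\label{lem_frame}
Let $b\in BS_k$, with $W$ as in Subsection \ref{subsec_BS}. There is a smooth unit section $\be_{b,s}$ of $L^k$ on $\mu^{-1}(W^\circ)$ with $\nabla\be_{b,s}=-\ii k\,a_b^{\SF}\otimes\be_{b,s}$.
\end{lem}
\begin{proof}
Since $\nabla+\ii k\gamma$ has a parallel section, it suffices to show that the closed form $\gamma-a_b^{\SF}$ is exact. It is exact on each fiber, so it equals $df+\mu^*\alpha$ for a function $f$ and a closed form $\alpha$ on $W^\circ$. By Proposition \ref{prop_SF} (i), $\mu_*(a_b^{\SF}\wedge(\omega^{\SF})^n)=0$. Hence $\mu_*(\omega^n)\alpha$ is cohomologous to $\mu_*(\gamma\wedge(\omega^{\SF})^n)$. By \eqref{eq_S},
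\[
\mu_*\left(\gamma\wedge(\omega^n-(\omega^{\SF})^n)\right)
=-d\mu_*\left(\gamma\wedge d^c(\varphi S)\right)+d^c\mu_*(\varphi\,\omega_1\wedge S),
\]
and the last term vanishes. Finally, $\mu_*(\gamma\wedge\omega^n)$ is a current on the whole ball $W$. It is closed by \eqref{eq_push}, because $\mu^{-1}(D)$ has measure zero. So it is exact, and so is $\alpha$.
\end{proof}

Put $B_s:=(B,s^{-1/2}d_B,s^{-n}\nu_B)$. For functions $u_b$ supported in $\cB(b,2r_0)$, define
\[
I_s((u_b)_b):=\sum_{b\in BS_k}u_b\,\be_{b,s}.
\]
This map is isometric from the $L^2(B_s)$-norm to $H_s$. By Theorem \ref{thm_cone} there are Borel approximation maps $\phi_{b,s}$ from large balls of $(B_s,b)$ to $\cC_b$. For continuous $u_b$ with compact support we put
\[
\Phi_s((u_b)_b):=I_s((u_b\circ\phi_{b,s})_b).
\]
This defines the convergence $H_s\to H_0$.

\subsection{Asymptotic compactness and the lower bound}
Suppose that $\|f_s\|^2+\cE_s(f_s)\le C$ along a sequence $s\to0$. We show that a subsequence converges strongly to some $u$ with $\cE_0(u)\le\liminf\cE_s(f_s)$. Since weakly convergent sequences are bounded, this gives (a) and (c) of Definition \ref{dfn_conv}.

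Let $f^t:=e^{-t\nabla^*\nabla}f_s$. The metric is Ricci-flat and the curvature of $L^k$ is parallel. So the Bochner formula gives
\[
(\del_t-\square_{g_s})|f^t|^2\le0,\qquad(\del_t-\square_{g_s})|\nabla f^t|^2\le4k|\nabla f^t|^2 .
\]
Hence $|f^t|^2\le\sH_t|f_s|^2$ and $|\nabla f^t|^2\le e^{4kt}\sH_t|\nabla f_s|^2$.

Take $t=\sqrt s$ and put $f_s':=f^t$. The spectral theorem gives $\cE_s(f_s')\le\cE_s(f_s)$ and $\|f_s-f_s'\|^2\le t\,\cE_s(f_s)\to0$. By Theorem \ref{thm_approx}, $\sH_tE\le\sH_tQ+\sqrt{\sH_tQ}\to0$ uniformly. By \eqref{eq_Q} and the symmetry of $\sH_t$,
\begin{gather}
\int|\nabla f_s'|^2_{g_s^{\SF}}d\nu_s\le\left(1+e^{4kt}\sup\sH_tE\right)\cE_s(f_s)=\cE_s(f_s)+o(1),\label{eq_energy}\\
\int\ell\,|f_s'|^2d\nu_s\le C\log s^{-1}.\label{eq_logmass}
\end{gather}

Let $m(y)$ be the sum of $|(f_s')_\xi|^2$ over all modes other than the exceptional ones of Lemma \ref{lem_modes}. By \eqref{eq_modes}, \eqref{eq_fourier} and \eqref{eq_energy}, $\int_{B_s}m/\ell\le Cs$. With \eqref{eq_logmass} and the Cauchy-Schwarz inequality,
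\begin{equation}\label{eq_other}
\int_{B_s}m\le C\sqrt{s\log s^{-1}}\to0 .
\end{equation}

Let $u_{b,s}$ be the coefficient of $\be_{b,s}$ in $f_s'$, multiplied by a fixed Lipschitz cut-off function that equals $1$ on $\cB(b,r_0)$ and is supported in $\cB(b,2r_0)$. By \eqref{eq_other}, $\|f_s-I_s((u_{b,s})_b)\|\to0$. On $B_s$ the cut-off function has gradient $O(\sqrt s)$. So \eqref{eq_fourier} and \eqref{eq_energy} give
\begin{equation}\label{eq_final}
\sum_b\int_{B_s}\left(|du_{b,s}|^2_{B_s}+k^2s^{-1}|a_b|^2|u_{b,s}|^2\right)\le\cE_s(f_s)+o(1).
\end{equation}
Each $u_{b,s}$ is bounded, so it lies in $H^{1,2}(B_s)$. Since $|a_b|\ge d_B(b,\cdot)/2$, its mass outside the $R$-ball of $B_s$ around $b$ is at most $CR^{-2}$. By Fact \ref{fact_RCD} (iv), a subsequence converges strongly to some $u_b\in H^{1,2}(\cC_b)$, and the Dirichlet energy is lower semicontinuous. By Theorem \ref{thm_action}, $s^{-1}|a_b|^2\to\br^2$ uniformly on bounded sets. Thus $f_s\to u:=(u_b)_b$ strongly, and \eqref{eq_final} gives $\cE_0(u)\le\liminf\cE_s(f_s)$.

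\subsection{The upper bound}
First let $u$ be a real Lipschitz function with compact support on one cone $\cC_b$. By Fact \ref{fact_RCD} (iv), truncation and cut-off, $u$ is the strong limit of real functions $u_s\in H^{1,2}(B_s)$ whose Dirichlet energies converge, which are uniformly bounded, and which are supported in $\cB(b,R\sqrt s)$ for a fixed $R$.

Put $f_s:=u_s\be_{b,s}$. Since $u_s$ is real,
\[
|\nabla f_s|_{g_s}^2=|du_s|_{g_s}^2+k^2u_s^2\,|a_b^{\SF}|^2_{g_s}\qquad\mbox{on }X^\circ .
\]
By \eqref{eq_avg} and \eqref{eq_Q},
\[
\int_{X^\circ}|\nabla f_s|^2_{g_s}d\nu_s\le\int_{B_s}\left(|du_s|_{B_s}^2+k^2s^{-1}|a_b|^2(1+\bar E)\,u_s^2\right).
\]
The section $f_s$ is bounded and $\mu^{-1}(D)$ is an analytic hypersurface, so $f_s$ lies in the domain of $\cE_s$. Lemma \ref{lem_Qloc} with $r=R\sqrt s$ shows that $\fint_{\cB(b,R\sqrt s)}\bar E\to0$. Therefore $\limsup\cE_s(f_s)\le\cE_0(u)$.

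The set of $u$ in the domain of $\cE_0$ for which (b) holds is a complex linear subspace. Indeed, if $f_s,f_s'$ are such sequences for $u,u'$, then by (a) and the parallelogram law
\[
\cE_s(f_s+f'_s)+\cE_s(f_s-f_s')\to\cE_0(u+u')+\cE_0(u-u'),
\]
and (a) forces each term to converge. Compactly supported Lipschitz functions form a core of $\cE_0$, so (b) follows by a diagonal argument. This proves Theorem \ref{thm_cpt}. \qed

\section{Convergence of the quantum Hilbert spaces}\label{sec_hilb}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (i) is contained in Theorems \ref{thm_cone} and \ref{thm_cpt}. The map $v\mapsto u=e^{-k\br^2/2}v$ is unitary from $H^k_{\cC_b}$ to $L^2(\cC_b)\otimes\C$. Since $|d\br|=1$ and $\square\br^2=4n$,
\[
\int\left(|du|^2+k^2\br^2|u|^2\right)d\cH^{2n}=\int\left(|dv|^2+2nk|v|^2\right)e^{-k\br^2}d\cH^{2n}.
\]
So Theorem \ref{thm_cpt} says that $\nabla^*\nabla\to\bigoplus_b(\Delta^k_{\cC_b}+2nk)$ compactly. With \eqref{eq_BK}, this is (ii).

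By \eqref{eq_BK}, none of the operators in (ii) has spectrum in $(0,k)$, and so neither does the limit. The kernel of $\Delta^k_{\cC_b}$ consists of the constants, by the Poincar\'e inequality. Hence $P_{k,s}$ and $P_{k,0}$ are the spectral projections onto $(-k/2,k/2)$, and (iii) follows from (ii).
\end{proof}

In particular, for each $b\in BS_k$ there are holomorphic sections whose $H_s$-distance from the section $\exp(-k\,d_B(b,\cdot)^2/2s)\,\be_{b,s}$, extended by zero outside $\mu^{-1}(\cB(b,r_0))$, tends to zero. For small $s$ they form a basis of $H^0(X_{J_{1,s}},L^k)$.

\begin{proof}[Proof of Corollary \ref{cor_count}]
For $T\ge0$ the class $[\omega_3+T\mu^*\omega_{\FS}]$ is K\"ahler. By Yau's theorem \cite{Yau}, a multiple $c_T[\omega_3+T\mu^*\omega_{\FS}]$ contains a form that completes $(\omega_1,\omega_2)$ to a \hK structure. The total volume is fixed, so $c_T\to0$ as $T\to\infty$, and the fiber volume tends to zero. By Theorem \ref{thm_main}, the space of holomorphic sections has dimension $\#BS_k$ for large $T$. By the Kodaira vanishing theorem this dimension is the Riemann-Roch number of $(X,\omega_1,L^k)$, which does not depend on $T$.
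\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_K3}]
By Kodaira's description of the periods (see \cite[Section 3]{Hei}), in a local coordinate $y$ centered at $b$ we have
\[
g_B=(c+o(1))\,|y|^{2\beta_b-2}\left(\log|y|^{-1}\right)^{\epsilon}|dy|^2 .
\]
Here $\epsilon=1$ for the types $I_m,I_m^*$ with $m\ge1$, and $\epsilon=0$ otherwise. So $\cC_b$ is the flat cone of angle $2\pi\beta_b$. Let $\theta\in\R/2\pi\Z$ be its angular coordinate. Separation of variables gives a basis of eigenfunctions
\[
\br^{|l|/\beta_b}\,\mathsf L_j^{(|l|/\beta_b)}(k\br^2)\,e^{\ii l\theta},
\]
where $\mathsf L_j^{(\alpha)}$ is the Laguerre polynomial. The corresponding eigenvalue of $\Delta^k_{\cC_b}/2$ is $k(2j+|l|/\beta_b)$. Finally, a fiber that is not of type $I_m$ is simply connected, so it is a Bohr-Sommerfeld fiber.
\end{proof}

\end{document}
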